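# A short proof of the dimension formula for thin nonlinear solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadpour, Przytycki and Rams proved that every stable slice of a thin transversal solenoid has the dimension $t$ given by Bowen's equation, and that the solenoid has dimension $1+t$. We deduce this from one elementary estimate on the gaps between projected unstable curves. The same estimate gives their theorems on packing and Hausdorff measure, and lets us settle two questions from their paper.

## 1. Results

Let $D$ be the closed unit disc and $M=(\mathbb R/\mathbb Z)\times D$. Let
$$f(x,y,z)=(\eta(x),F(x,y),G(x,y,z))$$
be an injective map of $M$ into its interior, with Hölder continuous derivative. Write $\lambda=\partial_yF$ and $\nu=\partial_zG$. As in [MPR], $\eta$ has degree $d\ge2$, and
$$\eta'>1,\qquad 0<\nu<\lambda<1 .$$
Put $\Lambda=\bigcap_n f^n(M)$, $\Lambda_x=\Lambda\cap(\{x\}\times D)$ and $\pi(x,y,z)=(x,y)$.

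Let $P$ be the topological pressure of $f|_\Lambda$. Let $t>0$ solve $P(t\log\lambda)=0$, and let $\mu$ be the equilibrium state of $t\log\lambda$. The solenoid is

- **thin** if $\int\log\lambda\,d\mu<-\int\log\eta'\,d\mu$;
- **transversal** if the $\pi$-images of distinct local unstable manifolds meet only transversally.

We do not assume $\lambda\eta'<1$ pointwise.

**Theorem 1** ([MPR, Theorems A and E]). *If $\Lambda$ is thin and transversal, then for every $x$*
$$\dim_H\Lambda_x=\dim_H\pi\Lambda_x=t,\qquad \dim_H\Lambda=\dim_H\pi\Lambda=1+t .$$

### Previous work

Bothe [Bo] proved such formulas for strongly contracting transversal solenoids, and Simon [S] treated the Smale–Williams example. Hasselblatt and Schmeling [HS] treated thin linear solenoids, and Rams and Simon [RS] studied their Hausdorff and packing measures. Later work in higher dimensions assumes stronger contraction [BS] or affine fibre maps [R, GPU].

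The only proof of Theorem 1 that I know of is the one in [MPR]. It has three parts:

1. a Lipschitz criterion for the three-dimensional unstable holonomy;
2. an entropy count of "contaminated" rectangles, carried out under uniform dissipation and then adapted to Birkhoff-regular cylinders;
3. the Ledrappier–Young formula.

### What is new

The proof below needs no holonomy estimates, no ergodic theorem and no Ledrappier–Young theory. We show that, on a set of unstable curves of positive measure, the projected coding map has a Hölder inverse with exponent as close to $1$ as we like. This gives all four lower bounds at once, for every $x$.

The idea of counting crossings (Lemma 5) comes from [HS, MPR], and we reprove it. Beyond textbook facts, the remaining ingredients are Hölder's inequality and a union bound. **Sections 2 and 3 contain the whole proof of Theorem 1.**

Sections 4 and 5 give the following by-products.

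**Theorem 2.** *Let $\Lambda$ be thin and transversal, and let $x$ be arbitrary.*

*(a) The packing measures $\mathcal P^t(\Lambda_x)$, $\mathcal P^t(\pi\Lambda_x)$, $\mathcal P^{1+t}(\Lambda)$ and $\mathcal P^{1+t}(\pi\Lambda)$ are positive and finite.*

*(b) The Hausdorff measures $\mathcal H^t(\Lambda_x)$ and $\mathcal H^{1+t}(\Lambda)$ vanish.*

*(c) The unstable holonomies over $[0,1]$ are locally bi-Lipschitz, with a common constant, at every point of $\Lambda_x$ outside a set of Hausdorff dimension less than $t$.*

This recovers Theorems B and C of [MPR] and the exceptional-set estimate for holonomies in their Theorem D. The statements about projections in (a) are left open there.

**Theorem 3.** *If $\Lambda$ is thin and $\eta,F$ are real-analytic, then Theorems 1 and 2 hold without transversality.*

This extension is posed as a challenge in [MPR, §1].

## 2. Standard facts

We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$ with $C$ depending only on $f$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Fix $\theta<1$ that bounds $\lambda$, $1/\eta'$ and $\nu/\lambda$ from above.

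**Coding.** Let $\Sigma=\{0,\dots,d-1\}^{\mathbb N}$, with shift $\sigma$. We write $a|n$ for the prefix of $a$ of length $n$, $a\wedge b$ for the longest common prefix of $a$ and $b$, and $[w]$ for the cylinder of a word $w$.

After a rotation, $\eta$ has a lift $\tilde\eta$ fixing $0$. Put $I=[0,1]$ and $h_i(x)=\tilde\eta^{-1}(x+i)$. For $w=w_1\dots w_n$ put
$$h_w=h_{w_n}\circ\dots\circ h_{w_1},\qquad I_w=h_w(I).$$
Then $|I_w|\le\theta^n$, and $I_w\subset I_v$ if $v$ is a **suffix** of $w$. If neither word is a suffix of the other, the two intervals have disjoint interiors.

Let $p_a(x)=(x,y_a(x),z_a(x))$ be the point of $\Lambda$ whose $n$-th preimage lies over $h_{a|n}(x)$ for every $n$. Then $\Lambda_x=\{p_a(x):a\in\Sigma\}$. The curves $p_a|_I$ are the local unstable manifolds. They are $C^1$ and depend continuously on $a$ in the $C^1$ topology. We write $\|\cdot\|$ for the supremum norm on $I$.

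**Distortion.** For $|w|=n$, let $\ell_w$ be the maximum of $\lambda_n=\prod_{j<n}\lambda\circ f^j$ on $I_w\times D$. For two orbits starting in this set, the $(x,y)$-coordinates at time $j\le n$ differ by $O(\theta^j+\theta^{n-j})$. By Hölder continuity, $\lambda_n\asymp\ell_w$ and $(\eta^n)'\asymp|I_w|^{-1}$ throughout the set. The chain rule then gives
$$\ell_{vw}\asymp\ell_v\ell_w,\qquad \ell_{vw}\le\theta^{|w|}\ell_v,\qquad |I_{vw}|\asymp|I_v||I_w| .$$

On $I_w\times D$, the third component of $f^n$ has $z$-derivative at most $\theta^n\ell_w$. Its $y$-derivative is $O(\sum_j\theta^j\ell_w)=O(\ell_w)$ in absolute value. So the mean value theorem gives, for $x\in I$ and $a,b\in\Sigma$,
$$|y_{wa}(x)-y_{wb}(x)|\asymp\ell_w\,|y_a(h_wx)-y_b(h_wx)|,\tag{1}$$
$$|z_{wa}(x)-z_{wb}(x)|\lesssim|y_{wa}(x)-y_{wb}(x)|+\theta^{|w|}\ell_w .\tag{2}$$

Give $\Sigma$ the ultrametric $\rho(a,b)=\ell_{a\wedge b}$. By (1) and (2), the map $(x,a)\mapsto p_a(x)$ is Lipschitz on $I\times\Sigma$.

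**Pressure.** We use three textbook facts about Hölder potentials ([Bw]; [PP, Chapters 3–4]).

- There is an ergodic $\sigma$-invariant probability $m$ on $\Sigma$ with $m[w]\asymp\ell_w^t$. Consequently $m(wA)\asymp m[w]\,m(A)$ for Borel sets $A$.
- For real $s,s'$, we have $P(s\log\lambda+s'\log\eta')=\lim_n\frac1n\log\sum_{|w|=n}\ell_w^{s}|I_w|^{-s'}$.
- For Hölder $\psi$, the function $s\mapsto P(t\log\lambda+s\psi)$ has derivative $\int\psi\,d\mu$ at $0$.

A closed $\rho$-ball of radius $r<1$ is a cylinder $[w]$ with $\ell_w\asymp r$, so
$$m(B(a,r))\asymp r^t.\tag{3}$$
In particular, $\Sigma$ is partitioned into $O(r^{-t})$ balls of radius $r$.

## 3. Proof of Theorem 1

The first lemma is the only use of thinness. The second is the only use of transversality.

**Lemma 4.** *There are $\tau>t$ and $\gamma>0$ such that, if $W$ is a finite set of words with $|I_v|\le r$ for all $v\in W$, then*
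$$\sum_{v\in W}m[v]\lesssim(r^\tau\,\#W)^\gamma .$$

*Proof.* By thinness, $\psi=t\log\lambda+\tau\log\eta'$ has negative $\mu$-integral for some $\tau>t$. Hence $P(t\log\lambda+s\psi)<0$ for some $s>0$. It follows that the series $\sum_v m[v]^{1+s}|I_v|^{-s\tau}$, taken over all words, converges. Thus $\sum_{v\in W}m[v]^{1+s}\lesssim r^{s\tau}$. Hölder's inequality gives the claim with $\gamma=s/(1+s)$. ∎

For $c\in\Sigma$, consider the set of near-crossings
$$Z(c,r)=\{x\in I:\ |y_c(x)-y_b(x)|\le r\text{ for some }b\text{ with }b_1\ne c_1\}.$$

**Lemma 5.** *For $0<r<1$, the set $Z(c,r)$ is covered by $O(r^{-t})$ intervals of length $r$.*

*Proof.* The functions $\varphi=y_c-y_b$ with $b_1\neq c_1$ form a compact subset of $C^1(I)$. By transversality $|\varphi|+|\varphi'|>0$, so $|\varphi|+|\varphi'|\ge4\delta$ for a uniform $\delta>0$. By equicontinuity, we can cut $I$ into $O(1)$ intervals, on each of which either $|\varphi|\ge\delta$ throughout or $|\varphi'|\ge\delta$ throughout. Hence, for every $r>0$, the set $\{|\varphi|\le r\}$ is covered by $O(1)$ intervals of length $r$.

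Now partition $\{b:b_1\ne c_1\}$ into $O(r^{-t})$ balls of radius $r$, and pick one $b$ in each. Since $\|y_b-y_{b'}\|\lesssim\rho(b,b')$, the corresponding sets $\{|y_c-y_b|\le Cr\}$ cover $Z(c,r)$. ∎

Define the **relative gap** of the curve $y_a$ at level $k$ by
$$\Delta_k(a)=\ell_{a|k}^{-1}\,\min\{|y_a(x)-y_b(x)|:\ x\in I,\ |a\wedge b|=k\}.$$
The minimum is taken over all $x$. This is what lets us treat every slice at once.

**Proposition 6.** *There is $\alpha>0$ such that $m\{\Delta_k<r\}\lesssim r^\alpha+\theta^{\alpha k}$ for all $k\ge0$ and $r>0$.*

*Proof.* By monotonicity in $r$ we may assume $r\ge\theta^k$. We may also assume that $r$ is small. By (1),
$$\Delta_k(a)<r\quad\Longrightarrow\quad I_{a|k}\text{ meets }Z(\sigma^ka,Cr).\tag{4}$$

Let $V$ be the set of words $v$ such that $|I_v|\le r$ but no proper suffix of $v$ has this property. The intervals $I_v$, $v\in V$, have disjoint interiors and lengths $\asymp r$. By Lemma 5, the set
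$$W(c)=\{v\in V:\ I_v\text{ meets }Z(c,Cr)\}$$
has $O(r^{-t})$ elements.

Since $|I_{a|k}|\le r$, the word $a|k$ has a suffix $v\in V$. If $\Delta_k(a)<r$, then $v\in W(\sigma^ka)$ by (4). Using shift invariance, the Gibbs property and Lemma 4 in turn,
$$m\{\Delta_k<r\}\le\sum_{v\in V}m\{vc:\ v\in W(c)\}\lesssim\int\sum_{v\in W(c)}m[v]\,dm(c)\lesssim r^{\gamma(\tau-t)}.\qquad∎$$

**Proof of Theorem 1.** The four sets are Lipschitz images of $\Sigma$ or $I\times\Sigma$, so (3) gives the upper bounds.

Fix $\varepsilon>0$. By Proposition 6, $\sum_{k\ge N}m\{\Delta_k<\theta^{\varepsilon k}\}<1$ for some $N$. So there is a word $u$ of length $N$ such that
$$E=\{a\in[u]:\ \Delta_k(a)\ge\theta^{\varepsilon k}\text{ for all }k\ge N\}$$
has positive measure. By (3) and the mass distribution principle, applied to $m$ and to $\mathrm{Leb}\times m$, we have $\dim_HE\ge t$ and $\dim_H(I\times E)\ge1+t$.

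Distinct $a,b\in E$ have $k=|a\wedge b|\ge N$ and $\rho(a,b)=\ell_{a|k}\le\theta^k$. Hence
$$|y_a(x)-y_b(x)|\ge\ell_{a|k}\,\theta^{\varepsilon k}\ge\rho(a,b)^{1+\varepsilon}\qquad\text{for every }x\in I.$$
Since the functions $y_b$ are uniformly Lipschitz,
$$\rho(a,b)^{1+\varepsilon}\lesssim|x-x'|+|y_a(x)-y_b(x')|\qquad\text{for all }x,x'\in I.$$
So the map $(x,a)\mapsto(x,y_a(x))$ is injective on $I\times E$, and its inverse is Hölder with exponent $1/(1+\varepsilon)$. Therefore
$$\dim_H\pi\Lambda_x\ge\frac t{1+\varepsilon}\quad\text{for every }x,\qquad \dim_H\pi\Lambda\ge\frac{1+t}{1+\varepsilon}.$$
Let $\varepsilon\to0$, and recall that $\pi$ does not increase dimension. ∎

**Remark (the hypothesis $\nu<\lambda$).** This standing assumption of [MPR] implies their condition $\int\log\nu\,d\mu<\int\log\lambda\,d\mu$. We used it only through (2), for the upper bounds on $\Lambda_x$ and $\Lambda$. The rest of Theorem 1 needs only $0<\nu<1$.

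For those two upper bounds, the integrated condition alone would not suffice. For small $\kappa,\delta>0$, take
$$f=\bigl(2x,\ \kappa y+\tfrac12\cos2\pi x,\ \kappa e^{\cos2\pi x-\delta}z+\tfrac12\sin2\pi x\bigr).$$
If $a_1\ne b_1$, then $y_a-y_b$ and $z_a-z_b$ are $C^1$-close to $\pm\cos\pi x$ and $\pm\sin\pi x$. So both coordinate projections are transversal. Here $\mu$ is the measure of maximal entropy, and $\int\log(\nu/\lambda)\,d\mu=-\delta<0$.

However, $\cos2\pi x$ has mean zero and is not cohomologous to a constant, so $P(t\cos2\pi x)>\log2$. Thus $P(t\log\nu)=P(t\cos2\pi x)-\log2-t\delta>0$ for small $\delta$. Our lower bound, with $y$ and $z$ exchanged, then gives $\dim_H\Lambda_x>t$.

## 4. Proof of Theorem 2

We use the standard density theorems [F, Proposition 2.2]. Let $\omega$ be a finite Borel measure on Euclidean space.

- A Borel set of positive $\omega$-measure on which $\liminf_{r\to0}\omega(B(q,r))/r^s<\infty$ has positive $\mathcal P^s$-measure.
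- The set on which $\limsup_{r\to0}\omega(B(q,r))/r^s=\infty$ is $\mathcal H^s$-null.

### (a) Packing measure

Finiteness follows from (3), because the coding is Lipschitz. For positivity, let
$$A_n=\{a:\ \Delta_k(a)\ge\delta\theta^{n-k}\text{ for }N\le k<n\}.$$
By Proposition 6, $m(\Sigma\setminus A_n)\lesssim\delta^\alpha+\theta^{\alpha N}$. Fix $\delta$ and $N$ so that $m(A_n)\ge\frac12$ for all $n$. As in [RS], we pass to $\limsup A_n$, which has measure at least $\frac12$. It meets some cylinder $[u]$ of length $N$ in positive measure.

Let $a\in A_n\cap[u]$ and $b\in[u]\setminus[a|n]$, and put $k=|a\wedge b|$. Then
$$|y_a(x)-y_b(x)|\ge\delta\theta^{n-k}\ell_{a|k}\ge\delta\ell_{a|n}\qquad\text{for all }x\in I.$$
The curves are uniformly Lipschitz. So, for a fixed small $\delta'$, the disc of radius $r=\delta'\ell_{a|n}$ about $(x,y_a(x))$ meets the graph of $y_b$, $b\in[u]$, only if $b\in[a|n]$. Also $m[a|n]\lesssim r^t$.

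Hence the image of $m|_{[u]}$ on $\pi\Lambda_x$ has finite lower $t$-density on a set of positive measure. The same holds for the image of $\mathrm{Leb}\times m|_{[u]}$ on $\pi\Lambda$, with exponent $1+t$. This proves positivity for the projections, and therefore for $\Lambda_x$ and $\Lambda$. ∎

### (b) Hausdorff measure

We stack overlaps, an idea used in [BG, RS, MPR]. Identify $a\in\Sigma$ with the $d$-adic integer $\sum_k a_kd^{k-1}\in\mathbb Z_d$. The definition of $h_i$ gives
$$p_a(x+1)=p_{a+1}(x)\qquad(x\in\mathbb R).\tag{5}$$

*Crossings exist.* The continuous function $a\mapsto y_{a+1}(0)-y_a(0)$ has Haar mean zero. It therefore cannot have a constant strict sign on a dense set $a+\mathbb Z$. By (5), each $y_{a+1}-y_a$ has a real zero. So the integer translates of the closed set
$$\{c:\ y_{c+1}-y_c\text{ has a zero in }I\}$$
cover $\Sigma$. By Baire's theorem, this set contains a cylinder $[w]$ with $|w|\ge1$.

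*One overlap.* We claim that for each word $u$ there are a nonempty word $q$ and a sequence $b\notin[q]$ with
$$\|y_a-y_b\|\lesssim\ell_{qu}\qquad\text{for all }a\in[qu].\tag{6}$$
Take $c\in[wu]$. Take $v$ such that $I_v$ contains a zero of $y_{c+1}-y_c$ and $|I_v|\le\ell_{wu}$. Put $q=vw$, and let $b$ be $v$ followed by $c+1$. By (1), $\|y_{vc}-y_b\|\lesssim\ell_v|I_v|\lesssim\ell_{qu}$. Since $vc\in[qu]$, (6) follows.

By (1), estimate (6) persists when any one word is prefixed to $a$, $b$ and $qu$. The new constant does not depend on that word.

*Many overlaps.* Apply the claim $K$ times, starting from the empty word, to get $u=q_K\dots q_1$. Suppose that $a|n$ ends in $u$, and put $r=\ell_{a|n}$. We obtain $b^1,\dots,b^K$ such that $b^j$ first differs from $a$ inside the block $q_j$, and $\|y_a-y_{b^j}\|\lesssim r$ with a constant independent of $K$.

By (2) at level $n-|u|$, also $\|z_a-z_{b^j}\|\lesssim r$ once $n$ is large. The balls $B(b^j,r)$ are disjoint, because their centres are more than $r$ apart in an ultrametric. Thus
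$$m\{b:\ \|p_a-p_b\|\le Cr\}\gtrsim Kr^t .$$

Almost every $a$ contains every word infinitely often. For such $a$ and every $x$, the image of $m$ on $\Lambda_x$ has infinite upper $t$-density at $p_a(x)$. Likewise the image of $\mathrm{Leb}\times m$ on $\Lambda$ has infinite upper $(1+t)$-density there. These points therefore carry no Hausdorff measure. The remaining $a$ form an $m$-null set, which contributes nothing by (3) and the Lipschitz coding. ∎

### (c) Holonomy

Let $X=\limsup_k\{\Delta_k<\theta^{k/2}\}$. By (1), $\Delta_k$ varies by $O(\theta^k)$ on each cylinder of length $2k$. By Proposition 6, the cylinders $[w]$ of that length which meet $\{\Delta_k<\theta^{k/2}\}$ satisfy
$$\sum\ell_w^{\,t-\varepsilon}\lesssim(\min\lambda)^{-2k\varepsilon}\,\theta^{\alpha k/2}.$$
For small $\varepsilon$ this is summable in $k$. So $X$, and its image in each $\Lambda_x$, has dimension less than $t$.

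Let $a\notin X$, and let $k=|a\wedge b|$ be large. On $I_{a|k}$, the function $|y_{\sigma^ka}-y_{\sigma^kb}|$ is $\gtrsim\theta^{k/2}$ and varies by $O(\theta^k)$. It is therefore constant up to a factor $2$. By (1) and (2),
$$|p_a(x)-p_b(x)|\asymp|p_a(x')-p_b(x')|\qquad\text{for all }x,x'\in I.\qquad∎$$

## 5. Proof of Theorem 3

Transversality was used only to obtain Proposition 6, so it suffices to reprove that proposition.

**Step 1: derivatives.** The maps $h_i$ extend to holomorphic contractions of a thin strip about $\mathbb R$. If the strip is thin enough, then for $x$ in it the maps $F(x,\cdot)$ contract a fixed convex complex neighbourhood of $[-1,1]$ into itself. Thus $y_a$, a uniform limit of compositions of these maps, is holomorphic in the strip.

The distortion argument of Section 2 gives $|y_a-y_b|\lesssim\rho(a,b)$ on a complex neighbourhood of $I$. By Cauchy's estimates,
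$$\|y_a^{(j)}-y_b^{(j)}\|\le C_j\,\rho(a,b).\tag{7}$$

**Step 2: $y_a\not\equiv y_b$ if $a\ne b$.** The use of group structure here is borrowed from Gao and Shen [GS]. Conjugating $\eta$ topologically to $x\mapsto dx$ identifies $\Lambda$ with the compact connected group
$$\{(\xi_0,\xi_1,\dots)\in(\mathbb R/\mathbb Z)^{\mathbb N}:\ d\xi_{n+1}=\xi_n\},$$
and $f$ with multiplication by $d$. The slices are the cosets of $\{\xi_0=0\}\cong\mathbb Z_d$, and $p_{a+g}(x)=p_a(x)+g$ for $g\in\mathbb Z_d$. Let $e$ denote $1\in\mathbb Z_d$, and regard the coordinates $y,z$ as functions on $\Lambda$.

Suppose $y_a\equiv y_{a+g}$ with $g\ne0$. By analytic continuation, (5) and the density of $a+\mathbb Z$, we have $y(q+g)=y(q)$ for all $q\in\Lambda$. Put $\psi(q)=y(q+e)-y(q)$. Since $f^n$ preserves the $y$-order within slices, the sign of $\psi$ is invariant under translation by $f^{-n}g$, for every $n\ge0$.

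These elements generate a dense subgroup. Indeed, a nontrivial character has the form $\xi\mapsto j\xi_k$ with $j\neq0$. If it killed every $f^{-n}g$, then $jg=0$, which is impossible because $\mathbb Z_d$ is torsion-free.

So if $\psi$ were nonzero somewhere, it would have that sign on a dense set. But $\psi$ is continuous with Haar mean zero. Hence $\psi\equiv0$.

The function $z(q+e)-z(q)$ also has mean zero, so by connectedness it vanishes at some $q$. The distinct points $q$ and $q+e$ then have the same three coordinates, a contradiction.

**Step 3: covering.** Consider the functions $\varphi=y_c-y_b$ with $b_1\ne c_1$. By Step 2, (7) and compactness, there are $K$ and $\delta>0$ such that $\max_{0\le j\le K}|\varphi^{(j)}(x)|\ge\delta$ for all such $\varphi$ and all $x\in I$.

Fix $\varepsilon\in(0,1)$ with $2\varepsilon<\tau-t$, and put $r_j=r^{\varepsilon^j}$. Let $Z_j(c)$ be the set of $x\in I$ at which, for some $b$ with $b_1\ne c_1$,
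$$|\varphi^{(j)}(x)|\le r_j\quad\text{and}\quad|\varphi^{(j+1)}(x)|\ge r_{j+1}.$$
If $r$ is so small that $r_K<\delta$, then $Z(c,r)\subset\bigcup_{j<K}Z_j(c)$.

As in Lemma 5, replace $b$ by one of $O(r_j^{-t})$ representatives within distance $r_j$. By (7), for small $r$ the two inequalities become $|\varphi^{(j)}(x)|\lesssim r_j$ and $|\varphi^{(j+1)}(x)|\ge r_{j+1}/2$.

Cut $I$ into $O(1/r_{j+1})$ intervals on which $\varphi^{(j+1)}$ varies by at most $r_{j+1}/4$. In each of them, the points satisfying both inequalities form a set of diameter $O(r_j/r_{j+1})$. Thus $Z_j(c)$ is covered by $O(r_j^{-t}r_{j+1}^{-2})=O(r_j^{-t-2\varepsilon})$ intervals of length $r_j$.

For $r\ge\theta^k$, the counting argument of Proposition 6 at scale $r_j\ge r$ gives
$$m\{a:\ I_{a|k}\text{ meets }Z_j(\sigma^ka)\}\lesssim r_j^{\gamma(\tau-t-2\varepsilon)}.$$
The right side is a positive power of $r$. Summing over $j<K$ and using (4) proves Proposition 6. ∎
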